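\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Finite groups acting on hyperelliptic 3-manifolds]{Sharp 2-ranks and normal closures for finite groups acting on hyperelliptic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group acting on a closed orientable 3-manifold, and let $h\in G$ be an involution with quotient $S^3$ whose fixed-point set has $r$ components. For every $r$ we determine the largest possible sectional 2-rank and 2-rank of $G$. The optimal general bound for the sectional 2-rank is five, and it can be attained exactly when four divides $r$.

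We then prove that the normal closure of $h$ embeds in $\SO(4)$ or in $\SO(3)\times\SO(3)$, and that it is generalized dihedral when $r\geq4$. This classifies the finite groups normally generated by a hyperelliptic involution. In particular $\A_5$ is the only nonabelian simple group containing one. These results answer both questions posed by Frisch Sbarra and Mecchia.
\end{abstract}

\maketitle

\section{Introduction}

An involution $h$ of a 3-manifold $M$ is \textit{hyperelliptic} if $M/\gen h$ is homeomorphic to $S^3$. Equivalently, $h$ is the covering involution of a 2-fold cover of $S^3$ branched along a link. Throughout, 3-manifolds are smooth, closed, connected and oriented, and actions are smooth, faithful and orientation-preserving.

On a Riemann surface of genus at least two a hyperelliptic involution is central, so the automorphism group is an extension of a finite subgroup of $\SO(3)$ by $\Z_2$. In dimension three centrality fails, and one asks how far a finite group $G$ containing $h$ can be from a linear group. A first measure is the \textit{sectional 2-rank} of $G$, the least $n$ such that every 2-subgroup can be generated by $n$ elements. The \textit{2-rank} is the largest $n$ with $\Z_2^n\leq G$.

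Let $r$ be the number of components of the fixed-point set $\Fix(h)$. Then $H_1(M;\Z_2)$ has dimension $r-1$ \cite[Sublemma 15.4]{Sa}, and earlier work is divided according to $r$. For $r=1$ the sectional 2-rank is at most four and the 2-rank at most three \cite{DH,Re}. For $r\geq3$ the results of Mecchia \cite{Me} give the bounds six and four. Frisch Sbarra and Mecchia \cite{FM} proved that the sectional 2-rank is at most four for $r=2$, and asked whether the resulting general bound of six is sharp. It is not, and we find the exact value for every $r$.

\begin{theorem}\label{main}
Let $G$ be a finite group acting on a 3-manifold and containing a hyperelliptic involution whose fixed-point set has $r$ components. Then $G$ satisfies the following upper bounds, and each of them is attained for every $r$ to which it applies.
\[
\begin{array}{l|cccc}
 & r=1 & r\geq 3\text{ odd} & r\equiv2 \bmod 4 & r\equiv 0 \bmod 4\\ \hline
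\text{sectional 2-rank} & 4&3&4&5\\
\text{2-rank} &3&3&4&4
\end{array}
\]
\end{theorem}

The value five is realized by $\Z_2\times(Q_8\times_{\Z_2}Q_8)$, acting on the 2-fold cover of $S^3$ branched along $r$ Hopf fibres. For $r\geq3$ our upper bounds build on \cite[Lemma 4 and Proposition 3]{Me}, which we reprove in the form we need. The entries for $r\geq 3$ not divisible by four follow quickly from that lemma, and the main new point is the bound five. We also obtain a short proof of the case $r=2$.

Our second theorem is the substitute in dimension three for the centrality of $h$. By a \textit{generalized dihedral group} we mean a group $A\rtimes\Z_2$, where $A$ is finite abelian of rank at most two (possibly trivial) and $\Z_2$ acts by inversion. Such a group embeds both in $\SO(4)$ and in $\SO(3)\times\SO(3)$.

\begin{theorem}\label{structure}
Let $G$ be a finite group acting on a 3-manifold, let $h\in G$ be a hyperelliptic involution whose fixed-point set has $r$ components, and let $N$ be the normal closure of $h$ in $G$. Then $G/N$ embeds in $\SO(4)$, and:
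\begin{enumerate}
\item if $r=1$, then $N$ embeds in $\SO(4)$;
\item if $r=2$, then $N$ embeds in $\SO(3)\times\SO(3)$;
\item if $r=3$, then $N$ is generalized dihedral or isomorphic to $\Sym_4$ or $\A_5$;
\item if $r\geq4$, then $N$ is generalized dihedral.
\end{enumerate}
\end{theorem}

When $G=N$ there is a converse, so we get a complete classification.

\begin{corollary}\label{classification}
Let $G$ be a finite group generated by the conjugates of an involution $h$. Then $G$ acts on some 3-manifold with $h$ hyperelliptic if and only if $G$ embeds in $\SO(4)$ or in $\SO(3)\times\SO(3)$.
\end{corollary}

Zimmermann \cite{Zi15} showed that $\A_5$ is the only nonabelian simple group that occurs for $r=1$. For $r\geq2$ the candidates left by \cite{Me,FM} are all the groups $PSL(2,q)$ with $q$ odd, together with four further groups. The second question in \cite{FM} asks which of them occur.

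\begin{theorem}\label{simple}
If a finite group acts on a 3-manifold and contains a hyperelliptic involution, then all its nonabelian composition factors are isomorphic to $\A_5$. A nonabelian simple group admits such an action, with a hyperelliptic involution fixing $r$ circles, if and only if it is $\A_5$ and $r\leq3$.
\end{theorem}

The closest predecessors of Theorem \ref{structure} are \cite[Section 5]{Me}, for odd $r\geq3$, and the work on groups acting on homology spheres in \cite{MZ,Zi04}. The lists in \cite{Me,MZ} are given modulo a normal subgroup of odd order and contain infinite families of simple groups. We exploit the fact that a product of two hyperelliptic involutions acts trivially on homology, which restricts the subgroups of odd order. For homology spheres, restrictions of this kind are due to Zimmermann \cite{Zi04,Zi15}; for free homologically trivial actions see \cite{AH}. As in \cite{FM}, we use the Gorenstein--Harada theorem, though not for Theorem \ref{main}.

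We do not determine which extensions of $G/N$ by $N$ are realized. Nor do we know whether, for $r\geq3$, the group $N$ can be generalized dihedral without being dihedral or of order two.

\subsection*{Organization of the paper}
Section \ref{prelim} collects the tools, and Section \ref{ranks} contains the proof of Theorem \ref{main}. Section \ref{odd} deals with odd primes. Theorem \ref{structure} is proved in Section \ref{proofstructure}, and its consequences in Section \ref{simplegroups}.

\section{Preliminary results}\label{prelim}

For standard finite group theory we refer to \cite{Hu,Su}. We write $C_X$ and $\Nor_X$ for centralizers and normalizers in $X$, $O(X)$ for the largest normal subgroup of odd order, $O_p(X)$ for the largest normal $p$-subgroup, and $O^2(X)$ for the subgroup generated by the elements of odd order. The four-group $\Z_2^2$ counts as dihedral. A 2-group with a self-centralizing four-subgroup is dihedral or semidihedral \cite[III.14.23, III.11.9]{Hu}.

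\begin{remark}\label{plus}
Let $t$ be an involution of a finite group $X$, with normal closure $N$. We denote by $N^+$ the normal subgroup of $X$ generated by the products of two conjugates of $t$. Then $N=N^+\gen t$ and $N^+\leq X'$, so $N^+$ centralizes every cyclic normal subgroup of $X$. Since $N^+$ is generated by the elements $tt^x$, the involution $t$ inverts its abelianization. In particular, if $N^+$ is abelian of rank at most two, then $N$ is generalized dihedral.
\end{remark}

If a finite group $G$ acts on a 3-manifold $M$, its point stabilizers embed in $\SO(3)$. Hence an element that centralizes a four-group $V$ and fixes a fixed point of $V$ belongs to $V$. If $U$ is normal in $G$, then $G/U$ acts on the 3-manifold $M/U$. When $|U|$ is odd, an involution has fixed points in $M$ if and only if its image has fixed points in $M/U$. By geometrization, a finite group acting on a simply connected 3-manifold embeds in $\SO(4)$ \cite{MT,DL}.

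\begin{proposition}[{\cite[Proposition 2.1]{FM}}]\label{curve}
Let a finite group acting on a 3-manifold leave a smooth simple closed curve invariant. The elements preserving the orientation of the curve (\emph{rotations}) form an abelian subgroup of rank at most two. Every other element (\emph{reflection}) is an involution inverting all rotations. In particular the sectional 2-rank is at most three.
\end{proposition}

We write $\SO(4)=(S^3\times S^3)/\pm(1,1)$, with factors $S^3_L,S^3_R$ and projections $\pi_L,\pi_R$ to $\SO(3)$. Both projections of an involution other than $-1$ are nontrivial. An element with square $-1$ lies in $S^3_L$ or in $S^3_R$. So does every subgroup isomorphic to $Q_8$, and its centralizer is the other factor. Finite 2-subgroups of $\SO(3)$ are cyclic or dihedral. Hence a finite 2-subgroup of $\SO(4)$ has a normal subgroup lying in a maximal torus, with quotient contained in $\Z_2^2$.

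\begin{proposition}[Dotzel--Hamrick \cite{DH}]\label{DH}
A finite 2-group $S$ acting on a $\Z_2$-homology 3-sphere has an embedding in $\SO(4)$ under which the fixed-point set of every subgroup keeps its dimension.
\end{proposition}

It follows that $S$ has sectional 2-rank at most four and 2-rank at most three. Moreover $S$ contains at most one free involution, namely $-1$, and every subgroup $\Z_2^3$ contains it. We call a four-group without a free involution a \textit{theta group}. A four-group with conjugate involutions is a theta group. By Smith theory \cite{Br}, a non-free involution fixes exactly one circle and a theta group $V$ fixes exactly two points. Therefore
\begin{equation}\label{theta}
|C_X(V):V|\leq2
\end{equation}
in any finite group $X\geq V$ acting on the $\Z_2$-homology sphere.

The next lemma extends the reach of Smith theory by one Betti number.

\begin{lemma}\label{reduction}
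Let $p$ be a prime, and let a finite group $G$ act on a 3-manifold $M$ with $\dim H_1(M;\Z_p)\leq1$. Then $G\cong\tilde G/\Delta$, where $\tilde G$ is a finite group acting on a $\Z_p$-homology 3-sphere $\Sigma$ and $\Delta$ is a cyclic normal $p$-subgroup acting freely. The group $\Delta$ is trivial if and only if $H_1(M;\Z_p)=0$. Every non-free involution of $G$ is the image of a non-free involution of $\tilde G$.
\end{lemma}

\begin{proof}
Suppose first that $H_1(M;\Z)$ is finite. Its $p$-part $\Delta$ is cyclic. Let $\Sigma\to M$ be the corresponding cover, $\pi_0$ its fundamental group, and $\tilde G$ the group of all lifts of elements of $G$. The finite $p$-group $\pi_1(M)/[\pi_0,\pi_0]\pi_0^p$ has cyclic Frattini quotient. It is therefore cyclic and equal to $\Delta$, which gives $H_1(\Sigma;\Z_p)=0$. An involution with a fixed point has a lift with a fixed point, and this lift is an involution.

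Suppose now that $H_1(M;\mathbb Q)\cong\mathbb Q$. Choose a knot $k$ generating this group whose translates $gk$, $g\in G$, are pairwise disjoint. Let $X$ be an invariant exterior of their union, with equivariantly chosen meridians $m_g$ and longitudes $\ell_g$ such that $m_g\cdot\ell_g=1$. Let $M_n$ be the Dehn filling of $X$ along the curves $m_g+n\ell_g$. The action of $G$ extends to $M_n$ with the same fixed points, and $H_1(M_n;\Z_p)\cong H_1(M;\Z_p)$ if $p$ divides $n$.

The map $H_1(\partial X;\mathbb Q)\to H_1(X;\mathbb Q)$ is onto, and its kernel $\Lambda$ is Lagrangian. So $H_1(M_n;\mathbb Q)=0$ if and only if the span of the classes $m_g+n\ell_g$ is complementary to $\Lambda$. This says that a certain polynomial in $n$ does not vanish. The polynomial is nonzero at $n=i$: if $v=\sum a_g(m_g+i\ell_g)$ lies in $\Lambda\otimes\mathbb C$, then so does $\bar v$, and $0=v\cdot\bar v=-2i\sum|a_g|^2$. Hence the first case applies to $M_n$ for a large multiple $n$ of $p$.
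\end{proof}

From now on $G$, $h$, $r$ and $N$ are as in Theorem \ref{structure}, and $M$ is the manifold on which $G$ acts. We denote by $K$ the kernel of the action of $G$ on $H^1(M;\Z_2)$.

\begin{lemma}\label{homology}
The involution $h$ acts as $-1$ on $H_1(M;\Z)$. Hence $N\leq K$, and $N^+$ acts trivially on $H^*(M;\Z_p)$ for every prime $p$. If $r\geq3$, then $C_K(h)$ leaves each component of $\Fix(h)$ invariant.
\end{lemma}

\begin{proof}
By the transfer \cite[III.2]{Br}, $1+h_*$ factors through $H_1(S^3)=0$. With Poincar\'e duality this gives the first two assertions. The homomorphisms from the orbifold group of $M/\gen h$ to $\Z_2$ form the permutation module $\Z_2^r$ on the components of $\Fix(h)$. Restriction to $\pi_1(M)$ has kernel $\gen{(1,\dots,1)}$, so $\Z_2^r/\gen{(1,\dots,1)}$ embeds $C_G(h)$-equivariantly in $H^1(M;\Z_2)$. For $r\geq3$ a nontrivial permutation acts nontrivially on this quotient.
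\end{proof}

\section{Proof of Theorem \ref{main}}\label{ranks}

\begin{lemma}\label{polygon}
Suppose that $r\geq3$ and that $h'\neq h$ is a conjugate of $h$ commuting with $h$. Put $V=\gen{h,h'}$. Then every involution of $V$ fixes exactly $r$ circles, $C_G(V)/V$ is cyclic or dihedral, and $C_K(V)=V$.
\end{lemma}

\begin{proof}
The involution induced by $h'$ on $M/\gen h\cong S^3$ fixes a circle $F$, whose preimage in $M$ is $\Fix(h')\cup\Fix(hh')$. If $V$ had no fixed point, this preimage would be an unbranched double cover of $F$, with at most two components. Since $r\geq3$, the group $V$ has fixed points.

Their images cut $F$ into arcs. Near a fixed point the three involutions fix three coordinate axes, so the arcs come alternately from $\Fix(h')$ and from $\Fix(hh')$. The preimage of each arc is one circle. Thus $F$ is a $2r$-gon, and $\Fix(hh')$ has $r$ components.

The group $C_G(V)$ acts on this polygon. The subgroup $V$ acts trivially and is the stabilizer of each vertex, so $C_G(V)/V$ embeds in the dihedral group of the polygon. By Lemma \ref{homology} applied to $h'$, an element of $C_K(V)$ preserves $r\geq3$ of the sides. It therefore acts trivially on the polygon and lies in $V$.
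\end{proof}

Let $S$ be a Sylow 2-subgroup of $G$ containing $h$. We first prove the upper bounds.

\medskip
\noindent\textbf{Case 1} Suppose that $r\leq2$. By Lemma \ref{reduction} and Proposition \ref{DH}, $S$ is a quotient of a 2-subgroup of $\SO(4)$, so its sectional 2-rank is at most four. If $r=1$, then $S$ itself embeds in $\SO(4)$ and has 2-rank at most three.

\medskip
\noindent\textbf{Case 2} Suppose that $r\geq3$. We claim that $S$ has sectional 2-rank at most five and 2-rank at most four, and that some involution $z\in Z(S)$ fixes exactly $r$ circles.

The claim implies the remaining bounds. If $r$ is odd, then $S$ preserves a component of $\Fix(z)$, and its sectional 2-rank is at most three by Proposition \ref{curve}. If $r\equiv2\bmod4$, then a subgroup of index at most two preserves a component, and the bound is four.

\medskip
\noindent\textbf{Case 2.1} Suppose that $h\in Z(S)$. Then $S/\gen h$ embeds in $\SO(4)$, and the claim holds with $z=h$.

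\medskip
\noindent\textbf{Case 2.2} Suppose that $h\notin Z(S)$. Choose $x\in S\setminus C_S(h)$ normalizing $C_S(h)$. Then $h^x\neq h$ has the same centralizer in $S$ as $h$. So Lemma \ref{polygon} applies to $V=\gen{h,h^x}$, and $C_S(V)=C_S(h)$.

Let $D$ be generated by the $S$-class $h^S$. Since $V\leq D\leq K$, we have $C_D(V)=V$. Hence $D$ is dihedral or semidihedral, and it is dihedral because it is generated by involutions. Take an involution $z\in D\cap Z(S)$. It lies in $V$, so it fixes $r$ circles.

The involutions of $D$ other than $z$ form two $D$-classes, and $h^S$ is their union because it generates $D$. Therefore $S_0=DC_S(h)$ has index two in $S$, and
\[
S_0/D\cong C_S(V)/V
\]
is cyclic or dihedral by Lemma \ref{polygon}. The series $D\trianglelefteq S_0\trianglelefteq S$ shows that every subgroup of $S$ is generated by $2+2+1$ elements.

An elementary abelian subgroup $U\leq S_0$ has rank at most four. If an elementary abelian subgroup $U$ is not contained in $S_0$, it exchanges the two $D$-classes. Then $U\cap D\leq\gen z$, and the rank of $U$ is at most $1+2+1$. This proves the claim.

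\subsection*{Sharpness}
Let $\bar G\leq\SO(4)$ be finite and let $\varepsilon\colon\bar G\to\{\pm1\}$ be a homomorphism. Let $f\colon S^3\to\mathbb C$ be smooth, with $0$ a regular value and $f^{-1}(0)$ a link of $r\geq1$ components. Suppose that $f(gx)$ equals $f(x)$ if $\varepsilon(g)=1$ and $\overline{f(x)}$ if $\varepsilon(g)=-1$. Then
\[
M=\{(x,w)\in S^3\times\mathbb C : w^2=f(x)\}
\]
is a 2-fold cover of $S^3$ branched along $f^{-1}(0)$, with hyperelliptic involution $h(x,w)=(x,-w)$. Let $g$ send $(x,w)$ to $(gx,w)$ or to $(gx,\bar w)$, according to $\varepsilon(g)$. This defines an action of $\bar G\times\gen h$ on $M$. It preserves orientation, because it covers an orientation-preserving action.

Take $f=P(x_4)+ix_3$, where $P$ is a real polynomial of degree $r$ with $r$ distinct roots in $(-1,1)$. The zero set consists of $r$ circles. For $\bar G$ we can take the diagonal matrices in $\SO(4)$ fixing $x_4$, which gives an action of $\Z_2^3$. If $r$ is even we choose $P$ even and take all diagonal matrices in $\SO(4)$, which gives $\Z_2^4$.

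Now let $\bar G=Q_8\times_{\Z_2}Q_8$ act on the unit quaternions by $x\mapsto ax\bar b$. This group is extraspecial of order 32, so it needs four generators. It contains half-turns, and so attains the bound four for $r=1$. The Hopf map $\eta(x)=xi\bar x=y_1i+y_2j+y_3k$ satisfies $\eta(ax\bar b)=\pm a\eta(x)\bar a$, so $\bar G$ only changes the signs of $y_1,y_2,y_3$. If four divides $r$, put $f=P(y_1)+iy_3$, where $P$ is an even polynomial of degree $r/2$ with $r/2$ distinct roots in $(-1,1)$. Then $0$ is a regular value, and $f^{-1}(0)$ consists of $r$ Hopf fibres. The group $\bar G\times\gen h$ maps onto $\Z_2^5$, so it needs five generators. All entries of the table are now attained. \qed

\section{Subgroups of odd order}\label{odd}

Let $p$ be an odd prime. We call a finite group $X$ \textit{$p$-tame} if a Sylow $p$-subgroup $P$ is abelian and $\Nor_X(P)/C_X(P)$ has exponent at most two. We call $X$ \textit{tame} if it is $p$-tame for every odd $p$.

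These properties pass to quotients, and to subgroups by Burnside's fusion theorem. If $X/U$ is tame for a normal 2-subgroup $U$, then $X$ is tame. By transfer, a tame group of odd order is abelian, and $Z(X)\cap X'$ is a 2-group when $X$ is tame. The group $\Sym_5$ is not 5-tame.

In the next proof cohomology has coefficients in $\Z_p$. For a group $U$ acting on $M$ we use the Borel construction $M_U$, its cohomology $H_U^*(M)$, and the spectral sequence of $M\to M_U\to BU$.

\begin{proposition}\label{oddprime}
Let $p$ be an odd prime and $b=\dim H^1(M;\Z_p)$.
\begin{enumerate}
\item If $b\leq1$, then $G$ is $p$-tame. If moreover $G$ has a noncyclic normal $p$-subgroup, then $G'$ is abelian of rank at most two.
\item If $b\geq2$, then a Sylow $p$-subgroup of $N^+$ is cyclic and central in its normalizer in $N^+$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{reduction} it suffices to prove both statements for an arbitrary finite group $X$ acting on a $\Z_p$-homology sphere. For an elementary abelian $p$-subgroup $U$, let $e(U)\in H^4(U)$ be the transgression of the orientation class. It is invariant under $\Nor_X(U)$ and compatible with restriction. For $|U|=p$ it is nonzero if and only if $U$ acts freely.

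Suppose that a Sylow $p$-subgroup $P\neq1$ is cyclic, with subgroup $U$ of order $p$. Let $g\in\Nor_X(P)$ act on $U$ by $\lambda\in\Z_p^*$. If $U$ fixes a circle, then $\lambda=\pm1$ by Proposition \ref{curve}. Otherwise $g$ fixes $e(U)\neq0$, so again $\lambda^2=1$. The $p'$-group $\Nor_X(P)/C_X(P)$ acts faithfully on $U$, so $X$ is $p$-tame.

Now let $P$ be any noncyclic $p$-subgroup. It has a normal subgroup $U\cong\Z_p^2$, and $U$ has no fixed point. Borel's formula \cite[Chapter XIII]{Bo} reads $4=\sum(\dim\Fix(U_i)+1)$, summed over the subgroups $U_i\leq U$ of order $p$. So exactly two of them, $U_1$ and $U_2$, fix circles $F_1$ and $F_2$. The group $P$ preserves both circles. Hence it is abelian of rank two, $U$ is characteristic in $P$, and $\Nor_X(P)$ preserves $F_1\cup F_2$. By Proposition \ref{curve}, $C_X(P)$ is the group of rotations of $F_1$, and it has index at most four in $\Nor_X(P)$. When $P$ is normal this gives $X'\leq C_X(P)$, which is the second statement.

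It remains to show that $g^2\in C_X(P)$ when $g\in\Nor_X(P)$ exchanges $F_1$ and $F_2$. Modulo nilpotent elements, $e(U)$ is a quadratic form on $U$ vanishing exactly on $U_1\cup U_2$. In suitable coordinates it is $t_1t_2$. An isometry of this form exchanging the two axes is an involution. So $g^2$ centralizes $U$, and it is a rotation of $F_1$.

\smallskip
(ii) Since $h$ acts as $-1$ on $H^1(M)$ and trivially on $H^3(M)$, all triple products in $H^1(M)$ vanish. By duality $H^1(M)\cdot H^1(M)=0$. For $U\leq N^+$ we have $E_2=H^*(U)\otimes H^*(M)$ by Lemma \ref{homology}. If $u,v\in H^1(M)$ are independent, then $0=d_2(uv)=d_2u\otimes v-d_2v\otimes u$. As $b\geq2$, it follows that $d_2$ vanishes on $H^1(M)$.

Suppose that $U\cong\Z_p^2$. Then $\dim H^1_U(M)=b+2$, and both $H^2(U)$ and $H^1(U)\otimes H^1(M)$ survive to $E_\infty$. So the products of classes of degree one span a subspace $\Pi\leq H^2_U(M)$ of dimension at least $1+2b$.

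The singular set of $M/U$ is a link, possibly empty, with isotropy groups $\Z_p$. Let $Y$ be its exterior. Up to homotopy, $M_U$ is obtained from $Y$ by attaching a 2-cell along the $p$-th power of one meridian of each component, and cells of higher dimension. Hence $H_U^1(M)\cong H^1(Y)$, and a class in $H^2_U(M)$ is zero if it vanishes on $Y$ and on every isotropy group. Products of classes of degree one vanish in $H^2(\Z_p)$, because $p$ is odd. So $\Pi$ injects into $H^2(Y)$. Since $\chi(Y)=0$, we obtain
\[
1+2b\leq\dim H^2(Y)\leq\dim H^1(Y)=b+2,
\]
contradicting $b\geq2$. Thus the Sylow $p$-subgroups of $N^+$ are cyclic.

If the remaining assertion fails, some $p'$-element $y\in N^+$ normalizes a subgroup $U\leq N^+$ of order $p$ without centralizing it. It multiplies $H^{2m-1}(U)$ and $H^{2m}(U)$ by $\lambda^m$, for some $\lambda\in\Z_p^*$ with $\lambda\neq1$. Comparing eigenvalues, we see that $d_2\colon H^2(M)\to H^2(U)\otimes H^1(M)$ is zero. As $H^3(M)=H^1(M)\cdot H^2(M)$, we get $d_2=0$. Given $w\in H^2(M)$, choose $0\neq u\in H^1(M)$ with $uw=0$. Then $0=d_3(uw)=\pm d_3w\otimes u$, so $d_3w=0$. The spectral sequence therefore collapses.

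For $n>3$ we have $H^n_U(M)\cong H^n_U(\Fix(U))$, so $\Fix(U)$ consists of $b+1$ circles. Take $n=2p-1$. On $H^{n-j}(U)\otimes H^j(M)$, for $j=0,1,2,3$, the element $y$ acts by $\lambda,1,1,\lambda^{-1}$. Its fixed space in $H^n_U(M)$ thus has dimension $2b$. On the other hand, $H_U^n(\Fix(U))$ is the sum over the fixed circles $F$ of the planes
\[
\bigl(H^n(U)\otimes H^0(F)\bigr)\oplus\bigl(H^{n-1}(U)\otimes H^1(F)\bigr).
\]
Each $y$-orbit of circles contributes at most two to the dimension of the fixed space. A circle preserved by $y$ is reflected, by Proposition \ref{curve}. The eigenvalues on its plane are $\lambda$ and $-1$, so it contributes nothing. Hence $2b\leq b+1$, again a contradiction.
\end{proof}

\begin{corollary}\label{tame}
\begin{enumerate}
\item The group $N$ is tame.
\item Either $N$ is generalized dihedral or $O(N)$ is cyclic.
\item If $\A_5$ is a section of $N$, then $\Sym_5$ is not a section of $G$.
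\item Every nonabelian simple section of $N$ of sectional 2-rank at most four is isomorphic to $\A_5$, $PSL(2,8)$ or $PSL(2,16)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Proposition \ref{oddprime}, since $|N:N^+|\leq2$. In particular $O(N)$ is abelian. If it is not cyclic, then $N^+$ contains a noncyclic normal $p$-subgroup of $G$ for some odd $p$. For this prime $b\leq1$, so $N^+\leq G'$ is abelian of rank at most two, and (ii) follows from Remark \ref{plus}. In (iii), $N^+$ has no normal 5-complement. By Burnside's transfer theorem $b\leq1$ for $p=5$, so $G$ is 5-tame.

For (iv) we use the theorem of Gorenstein and Harada \cite{GH}. A nonabelian simple group of sectional 2-rank at most four is of Lie type in odd characteristic $p$, or is one of
\begin{gather*}
PSL(2,8),\ PSL(2,16),\ PSL(3,4),\ PSU(3,4),\ Sz(8),\ \A_7,\dots,\A_{11},\\
M_{11},\ M_{12},\ M_{22},\ M_{23},\ J_1,\ J_2,\ J_3,\ McL,\ Ly.
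\end{gather*}
Among the groups of the first kind, only $PSL(2,q)$ has an abelian Sylow $p$-subgroup $P$. There $\Nor(P)/C(P)$ is cyclic of order $(q-1)/2$, so tameness forces $q=5$. Apart from $PSL(2,8)$ and $PSL(2,16)$, each listed group contains a Frobenius group $\Z_l\rtimes\Z_m$ with $l$ prime and $m>2$, which is not tame \cite{Atlas}. We can take $(l,m)=(7,3)$ for $PSL(3,4)$, $J_2$ and the alternating groups, $(13,3)$ for $PSU(3,4)$, $(13,4)$ for $Sz(8)$, $(19,9)$ for $J_3$, and $(11,5)$ for the other sporadic groups.
\end{proof}

\section{Proof of Theorem \ref{structure}}\label{proofstructure}

For $U\leq G$, let $\Gamma_U$ be the group of all lifts of elements of $U$ to the universal cover of $M$. By Armstrong's theorem \cite{Ar}, $M/U$ is simply connected if and only if $\Gamma_U$ is generated by elements with fixed points. This holds for $U=\gen h$. It then holds for $U=N$, because $\Gamma_N$ is generated by conjugates of $\Gamma_{\gen h}$. So $G/N$ embeds in $\SO(4)$.

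It remains to describe $N$. By Corollary \ref{tame}(ii) we may assume that $O(N)$ is cyclic. It is then central in $N^+$, by Remark \ref{plus}.

\subsection{At least three components}
Here $r\geq3$, and all homology has coefficients in $\Z_2$.

\begin{lemma}\label{complement}
Let $z\in K$ be an involution with fixed points. Every element of odd order in $C_K(z)$ preserves each component of $\Fix(z)$, and $C_K(z)$ has a normal 2-complement.
\end{lemma}

\begin{proof}
Such an element acts trivially on the $E_2$-term $H^*(\gen z)\otimes H^*(M)$. Having odd order, it acts trivially on $H^*_{\gen z}(M)$. In degrees above three this is $H^*(\gen z)\otimes H^*(\Fix(z))$, so the element acts trivially on $H^0(\Fix(z))$. Thus $O^2(C_K(z))$ consists of rotations of a circle. It is abelian, and hence has odd order.
\end{proof}

\begin{lemma}\label{tetra}
Let $W\leq K$ be a four-group whose involutions fix $r\geq3$ circles each and are permuted cyclically by an element $g\in K$ of odd order. Then $r=3$, and $C_K(W)$ is a 2-group.
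\end{lemma}

\begin{proof}
For a $\Z_2\gen g$-module $E$ put $d(E)=\dim[E,g]$. This number is additive in exact sequences and unchanged by dualizing. Let $\Gamma$ be the singular set of $Y=M/W$. The orbifold group of $M/W$ has the same first $\Z_2$-homology as $Y\setminus\Gamma$. So we have exact sequences
\begin{gather*}
H_1(M)\to H_1(Y\setminus\Gamma)\to W\to0,\\
H_2(Y)\to H^1(\Gamma)\to H_1(Y\setminus\Gamma)\to H_1(Y)\to0.
\end{gather*}
Since $d(H_1(M))=0$ and $d(H_2(Y))=d(H_1(Y))$, they give
\begin{equation}\label{d}
d(H_1(\Gamma))\leq2.
\end{equation}

The components of $\Gamma$ are circles and trivalent graphs. Circles and edges are coloured by the involutions of $W$, and $g$ permutes the colours cyclically. An orbit of $l\geq3$ circles contributes $l-1$ to \eqref{d}. The trivalent part, if nonempty, contributes at least two, through the three cycles formed by all edges of two given colours. So either $\Gamma$ consists of three circles, or it has no circle component. In the first case each involution would fix at most two circles, which is excluded.

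Hence every fixed circle of an involution of $W$ contains exactly two fixed points of $W$ and projects to an edge. Thus $\Gamma$ has $3r$ edges and $2r$ vertices. By Lemma \ref{complement}, an element of odd order in $C_K(W)$ preserves each such circle. It then fixes the two points, so it lies in $W$ and is trivial. In particular $g^3=1$. The cellular chains of $\Gamma$ satisfy $d(C_1)=2r$ and $d(C_0)\leq4r/3$. So $d(H_1(\Gamma))\geq2r/3$, and \eqref{d} gives $r=3$.
\end{proof}

If $h$ commutes with none of its other conjugates, then its image is central in $G/O(G)$, by Glauberman's $Z^*$-theorem \cite{Gl}. In that case $N^+=O(N)$ is cyclic, and we are done.

Otherwise take $V$ as in Lemma \ref{polygon}, and a Sylow 2-subgroup $T$ of $N$ containing $V$. Since $C_K(V)=V$, the group $T$ is dihedral or semidihedral and $Z(T)\leq V$. So every involution of $Z(T)$ fixes $r$ circles. Put $X=N/O(N)$.

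\medskip
\noindent\textbf{Case 1} Suppose that $X$ is a 2-group. It is generated by involutions, so it is dihedral. If the image of $N^+$ in $X$ is cyclic, then $N^+$ is cyclic and we are done. This happens when $|X|\geq8$, because the conjugates of $h$ then map to noncentral involutions. The only other possibility is $|X|=4$ and $N^+=N$. Then $O(N)\leq C_K(V)=V$, so $N=V$.

\medskip
\noindent\textbf{Case 2} Suppose that $X$ is not a 2-group. A central involution of $X$ would be the image of some $z\in Z(T)$. By the Frattini argument $X$ would be a quotient of $C_N(z)$, and Lemma \ref{complement} would contradict $O(X)=1$. So $Z(X)=1$. A nontrivial subgroup of $T$ is a four-group or has a unique central involution. Therefore $O_2(X)$ is trivial or a four-group.

If $O_2(X)$ is a four-group, it is a central Sylow 2-subgroup of its centralizer. As $O(X)=1$, it is self-centralizing. Since $X$ is generated by involutions, $X\cong\Sym_4$. If $O_2(X)=1$, the generalized Fitting subgroup of $X$ is a direct product of simple groups. It has 2-rank at most two, so it is $\A_5$ by Corollary \ref{tame}(iv). By tameness $X\cong\A_5$.

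In both cases let $W\leq T$ be the four-group whose image lies in $X'$. Then $W\leq N^+$, so $W$ centralizes $O(N)$ and is characteristic in $W\times O(N)$. Hence an element of odd order in $N$ permutes the involutions of $W$ cyclically, and one of them lies in $Z(T)$. Lemma \ref{tetra} gives $r=3$ and $O(N)=1$. This proves (iii) and (iv).

\subsection{One or two components}
We first linearize groups without normal subgroups of odd order; compare \cite{MZ,Zi04}. In this subsection a component of a group means a quasisimple subnormal subgroup.

\begin{proposition}\label{linear}
Let a finite group $X$ with $O(X)=1$ act on a $\Z_2$-homology 3-sphere. Assume that every component of $X$ is isomorphic to $\A_5$ or $SL(2,5)$, and that $\Sym_5$ is not a section of $X$ if $X$ has a component. Then $X$ has an embedding in $\SO(4)$ that sends an involution to $-1$ if and only if the involution acts freely.
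\end{proposition}

\begin{proof}
We regard a Sylow 2-subgroup $S$ as a subgroup of $\SO(4)$, by Proposition \ref{DH}, and we may assume $X\neq S$. A normal component $L$ satisfies $X=LC_X(L)$, since $\operatorname{Aut}(L)\cong\Sym_5$. A subgroup that has at most two conjugates and is normalized by $S$ is normal.

\medskip
\noindent\textbf{Claim:} One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $X=X_0\times Z$, where $X_0$ is $\A_4$, $\Sym_4$ or $\A_5$, and $|Z|\leq2$.
\item $X$ has a normal subgroup isomorphic to $Q_8$ or $SL(2,5)$, and every component is normal and isomorphic to $SL(2,5)$.
\end{enumerate}

\noindent\textbf{Proof of the claim:} Suppose that some component $L$ is $\A_5$. Its four-groups are theta groups, so $|C_X(L)|\leq2$ by \eqref{theta}. Then $L$ is the only component, and (a) holds. Suppose next that there are components, all isomorphic to $SL(2,5)$. They meet $S$ in commuting copies of $Q_8$, which lie in different factors of $\SO(4)$. So there are at most two components, $S$ normalizes each, and (b) holds.

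Suppose finally that there is no component. Then $Q=O_2(X)$ contains its centralizer. Put $Y=O^2(X)$ and $Q_1=[Q,Y]$. By coprime action $1\neq Q_1=[Q_1,Y]$.

The Frattini subgroup $\Phi(Q)$ lies in a maximal torus, so it contains at most two non-free involutions. If it contained one, $Y$ would centralize it. By Proposition \ref{curve}, $Y$ would then be abelian of odd order, contradicting $O(X)=1$. So $\Phi(Q)$ is cyclic and its only possible involution is $-1$. In particular it is centralized by $Y$, which contains $Q_1$.

Let $\Omega=\Phi(Q)\cap\{\pm1\}$. For $x,y\in Q_1$ we have $[x,y]^2=[x^2,y]=1$, so $Q_1'\leq\Omega$. Squaring is thus a $Y$-invariant homomorphism $Q_1\to\Phi(Q)/\Omega$, and it is trivial because $Q_1=[Q_1,Y]$. Hence $Q_1$ has elementary abelian image in $\SO(3)\times\SO(3)$, and lies in a conjugate of $Q_8\times_{\Z_2}Q_8$.

If $Q_1$ has a subgroup isomorphic to $Q_8$, it has at most one in each factor of $\SO(4)$. Each is normalized by $S$, and (b) holds. Otherwise $Q_1$ is cyclic, or is one of $\Z_2^2$, $\Z_2^3$, $\Z_4\times\Z_2$, $\mathbb D_8$, $\mathbb D_8\times\Z_2$, with $\mathbb D_8$ dihedral of order eight. Since $\operatorname{Aut}(Q_1)$ is not a 2-group, $Q_1$ is $\Z_2^2$ or $\Z_2^3$.

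If $Q_1\cong\Z_2^3$, it is self-centralizing by \eqref{theta}. So $X/Q_1$ embeds in the stabilizer $\Sym_4\leq GL(3,2)$ of the free involution. It has an element of order three, and such an element centralizes $Q/Q_1=O_2(X/Q_1)$. This forces $X/Q_1\cong\Z_3$ or $\Sym_3$. But then $[Q_1,Y]$ has order four, a contradiction.

So $V=Q_1$ is a four-group, and an element $g$ of odd order permutes its involutions cyclically. By \eqref{theta}, $g$ has order three, and $C_X(V)=V\times Z$ with $Z=C_X(V)\cap C_X(g)$ of order at most two. By the Frattini argument $X=V\rtimes R$, where $R=\Nor_X(\gen g)$ and $R/Z$ is $\Z_3$ or $\Sym_3$. Thus (a) holds unless $R$ contains an element $y$ of order four. Such a $y$ centralizes some involution $v\in V$ and is a rotation of $\Fix(v)$. The other involutions of $V$ are reflections of $\Fix(v)$, so they invert $y$. Then $y^2\in V\cap R=1$, which is absurd. This proves the claim.

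\medskip
\noindent\textbf{Case (a)} Let $V\leq X_0'$ be a four-group; it is a theta group. A free involution is central in every Sylow 2-subgroup containing it, so it is conjugate into $C_X(V)=V\times Z$. If $Z\neq1$, then $V\times Z$ contains exactly one free involution. It commutes with an element of order three normalizing $V$, so it generates $Z$. The obvious embedding of $X$ in $\SO(3)\times\{\pm1\}\leq\SO(4)$ is as required.

\medskip
\noindent\textbf{Case (b)} Let $B$ be the normal subgroup, and assume by symmetry that $B\cap S\leq S^3_L$. The involution $z=-1$ of $B$ is central in $X$, so it is the only free involution. Put $C=C_X(B)$, so that $C\cap S\leq S^3_R$.

We first extend $\pi_L|_S$ to a homomorphism $\varphi_L\colon X\to\SO(3)$. If $B\cong Q_8$, then $\operatorname{Aut}(B)$ is the image in $\SO(3)$ of the normalizer of $B$ in $S^3_L$, and we use the conjugation action of $X$ on $B$. If $B\cong SL(2,5)$, then $S=(B\cap S)(C\cap S)$, and we use $X\to X/C\cong\A_5\leq\SO(3)$. Both this map and $\pi_L$ kill $C\cap S$ and send $(B\cap S)/\gen z$ isomorphically to a four-group. So they agree on $S$ after a conjugation in $\SO(3)$.

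Next we extend $\pi_R|_S$ to a homomorphism $\varphi_R\colon X\to\SO(3)$. If $C$ has a component, or if $O_2(C)\cong Q_8$, we repeat the construction with this normal subgroup of $X$. Otherwise the generalized Fitting subgroup of $C$ is $O_2(C)$. This group is cyclic or generalized quaternion of order at least 16, so its automorphism group is a 2-group. Hence $C$ is a 2-group centralized by $O^2(X)$. Since $X/BC$ embeds in $\Sym_3$, it follows that $X/B$ has a normal 2-complement. So the projection $S\to S/(B\cap S)$ extends to $X$, and $\pi_R|_S$ factors through it.

The map $(\varphi_L,\varphi_R)\colon X/\gen z\to\SO(3)\times\SO(3)$ is injective on $S/\gen z$. Its kernel has odd order, and so is trivial. Now $X$ and the pull-back of $\SO(4)$ are two central extensions of $X/\gen z$ by $\Z_2$ which agree over $S/\gen z$. Restriction to a Sylow 2-subgroup is injective on $H^2(\,\cdot\,;\Z_2)$, so the extensions are equivalent. This embeds $X$ in $\SO(4)$, with $z\mapsto-1$.
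\end{proof}

Now let $r\leq2$, and take $\Sigma$, $\tilde G$ and $\Delta$ from Lemma \ref{reduction} with $p=2$. Let $t\in\tilde G$ be a non-free involution mapping to $h$, and $\tilde N$ its normal closure. Then $N\cong\tilde N/\Delta_1$, where $\Delta_1=\Delta\cap\tilde N$. So $\tilde N$ is tame. The group $A=O(\tilde N)=O(\tilde G)\cap\tilde N$ embeds in $O(N)$, so it is cyclic and central in $\tilde N^+$.

The group $X=\tilde G/O(\tilde G)$ acts on the $\Z_2$-homology sphere $\Sigma/O(\tilde G)$. A component $L$ of $X$ either lies in the image of $\tilde N$ or centralizes it. The second case is impossible, since the centralizer of the image of $t$ is solvable by Proposition \ref{curve}. So $L/Z(L)$ is a section of $N$, and Corollary \ref{tame}(iv) applies by Theorem \ref{main}. The groups $PSL(2,8)$ and $PSL(2,16)$ have trivial Schur multiplier and contain a subgroup $\Z_2^3$ whose involutions are all conjugate. They are excluded by Proposition \ref{DH}. Thus $L$ is $\A_5$ or $SL(2,5)$, and then $\Sym_5$ is not a section of $X$, by Corollary \ref{tame}(iii).

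Proposition \ref{linear} now gives a homomorphism $\bar\rho\colon\tilde G\to\SO(4)$ with kernel $O(\tilde G)$. It sends an involution to $-1$ if and only if the involution is free.

\begin{lemma}\label{twist}
There is an embedding $\rho\colon\tilde N\to\SO(4)$ that agrees with $\bar\rho$ on involutions of $\tilde N^+$ and takes the value $-1$ only at free involutions. Every free involution of $\tilde N$ that is central in $\tilde G$ is sent to $-1$.
\end{lemma}

\begin{proof}
If $A=1$ we take $\rho=\bar\rho$. Suppose that $A\neq1$. Let $G_L$ and $G_R$ be the projections of $\bar\rho(\tilde G)$ to $\SO(3)$. The image of $t$ is an involution in each of them.

We first show that $G_L$ or $G_R$ is cyclic or dihedral. If not, both are among $\A_4$, $\Sym_4$, $\A_5$, where every nontrivial normal subgroup contains a four-group and has index dividing six. Let $J\leq G_L\times G_R$ be the image of $\tilde N^+$. Its projections are nontrivial normal subgroups, and its intersections with $G_L$ and $G_R$ are normal in these groups. If exactly one intersection were nontrivial, then by Goursat's lemma one projection would have order dividing six, which is impossible. So both intersections are trivial, or both contain four-groups.

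In either case $J$ contains a four-group projecting injectively to both factors. Its preimage in $\SO(4)$ is isomorphic to $\Z_2^3$, so $\bar\rho(\tilde N^+)$ contains a four-group without $-1$. This lifts to a theta group in $\tilde N^+$, which is centralized by $A$. That contradicts \eqref{theta}.

Say $G_R$ is cyclic or dihedral. The image of $t$ in $G_R$ is either central or a noncentral involution of a dihedral group. In both cases the image of $\tilde N^+$ lies in a circle subgroup of $\SO(3)$ inverted by the image of $t$. So there is a circle subgroup $\mathcal C\leq S^3_R$ centralized by $\bar\rho(\tilde N^+)$ and inverted by $\bar\rho(t)$. In particular $\tilde N=\tilde N^+\rtimes\gen t$.

By tameness, $A$ meets the commutator subgroup of $\tilde N^+$ trivially. So there is a homomorphism $\chi\colon\tilde N^+\to\mathcal C$ that is injective on $A$ and has image of odd order. By Remark \ref{plus}, $\chi(tnt)=\chi(n)^{-1}$. Therefore
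\[
\rho(n)=\bar\rho(n)\chi(n)\quad(n\in\tilde N^+),\qquad\rho(t)=\bar\rho(t)
\]
defines a homomorphism on $\tilde N$. Elements outside $\tilde N^+$ invert $\mathcal C$, so they are not sent to $\pm1$. If $\rho(n)=1$, then $\bar\rho(n)=\chi(n)^{-1}$ has odd order, and so has $n$. The kernel of $\rho$ thus lies in $A$, where $\rho=\chi$ is injective. Finally $\chi$ is trivial on involutions, and a free involution of $\tilde N$ lies in $\tilde N^+$ because its image $-1$ centralizes $\mathcal C$. This gives the remaining statements.
\end{proof}

If $r=1$, then $\Delta=1$ and $N\cong\tilde N$, which proves (i).

Let $r=2$. The involution $z$ of $\Delta$ is free and central, so it is the only free involution of $\tilde G$. Identify $\tilde N$ with $\rho(\tilde N)$. Then $-1\in\tilde N$ if and only if $z\in\tilde N$, and in that case $z=-1$. If $|\Delta_1|\leq2$, it follows that $N$ is the image of $\tilde N$ in $\SO(3)\times\SO(3)$.

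Suppose that $|\Delta_1|\geq4$. Up to conjugation and symmetry, its subgroup of order four is generated by $(i,1)$. Let $\mathcal C_L\leq S^3_L$ be the circle subgroup through $i$, and $\mathcal P$ its normalizer in $S^3_L$. Then $\tilde N\leq\mathcal P\cdot S^3_R$, and $\Delta_1$ has a generator $(\zeta,\xi)$ with $\zeta\in\mathcal C_L$. If $\xi=\pm1$, then $N$ embeds in
\[
(\mathcal P/\Delta_1)\times\SO(3)\cong\mathrm O(2)\times\SO(3)\leq\SO(3)\times\SO(3).
\]
If $\xi\neq\pm1$, the centralizer of $\Delta_1$ in $\SO(4)$ is a maximal torus. It contains $\tilde N^+$, by Remark \ref{plus}. So $N^+$ is abelian of rank at most two, and $N$ is generalized dihedral. This proves (ii) and completes the proof of Theorem \ref{structure}. \qed

\section{Simple groups and the classification}\label{simplegroups}

\begin{proof}[Proof of Theorem \ref{simple}]
The only nonabelian composition factor of a finite subgroup of $\SO(4)$ or of $\SO(3)\times\SO(3)$ is $\A_5$. The first assertion therefore follows from Theorem \ref{structure}, applied to $N$ and $G/N$. If $G$ is nonabelian simple, then $G=N\cong\A_5$, and $r\leq3$ because generalized dihedral groups are solvable. Actions of $\A_5$ with $r=1,2,3$ exist on $S^3/I^*_{120}$, $S^3/I^*_{48}$ and $S^3/Q_8$ respectively; see the introductions of \cite{Me,FM}.
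\end{proof}

\begin{proof}[Proof of Corollary \ref{classification}]
The condition is necessary by Theorem \ref{structure}. Conversely, let $G\leq\SO(4)$. If $h\neq-1$, it is a half-turn of $S^3$, and so is hyperelliptic. If $h=-1$, then $G\cong\Z_2$ and we let it act by a half-turn instead.

Now let $G\leq\SO(3)\times\SO(3)$. If $h$ lies in one factor, then so does $G$, and the previous case applies. Otherwise let $G$ act on $\mathbb RP^3$ through $\SO(4)/\{\pm1\}$. The lifts $\pm t$ of $h$ are half-turns about two polar circles, so $\mathbb RP^3/\gen h=S^3/\gen{t,-t}$ is homeomorphic to $S^3$.
\end{proof}

\begin{thebibliography}{CCN85}

\bibitem[AH19]{AH}
A.~Adem and I.~Hambleton, \emph{Free finite group actions on rational homology 3-spheres}, Forum Math. Sigma 7 (2019), e28.

\bibitem[Arm68]{Ar}
M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968), 299--301.

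\bibitem[Bor60]{Bo}
A.~Borel, \emph{Seminar on transformation groups}, Ann. of Math. Studies 46, Princeton University Press, 1960.

\bibitem[Bre72]{Br}
G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CCN85]{Atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[DH81]{DH}
R.~M. Dotzel and G.~C. Hamrick, \emph{$p$-group actions on homology spheres}, Invent. Math. 62 (1981), 437--442.

\bibitem[DL09]{DL}
J.~Dinkelbach and B.~Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds}, Geom. Topol. 13 (2009), 1129--1173.

\bibitem[FM23]{FM}
M.~L. Frisch Sbarra and M.~Mecchia, \emph{The 2-rank of finite groups acting on hyperelliptic 3-manifolds}, arXiv:2312.13251.

\bibitem[GH74]{GH}
D.~Gorenstein and K.~Harada, \emph{Finite groups whose 2-subgroups are generated by at most 4 elements}, Mem. Amer. Math. Soc. 147 (1974).

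\bibitem[Gla66]{Gl}
G.~Glauberman, \emph{Central elements in core-free groups}, J. Algebra 4 (1966), 403--420.

\bibitem[Hup67]{Hu}
B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[Mec20]{Me}
M.~Mecchia, \emph{Finite groups acting on hyperelliptic 3-manifolds}, J. Knot Theory Ramifications 29 (2020), 2050021.

\bibitem[MT07]{MT}
J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem[MZ04]{MZ}
M.~Mecchia and B.~Zimmermann, \emph{On finite groups acting on $\Z_2$-homology 3-spheres}, Math. Z. 248 (2004), 675--693.

\bibitem[Ren00]{Re}
M.~Reni, \emph{On $\pi$-hyperbolic knots with the same 2-fold branched coverings}, Math. Ann. 316 (2000), 681--697.

\bibitem[Sak95]{Sa}
M.~Sakuma, \emph{Homology of abelian coverings of links and spatial graphs}, Canad. J. Math. 47 (1995), 201--224.

\bibitem[Suz86]{Su}
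M.~Suzuki, \emph{Group theory II}, Springer, 1986.

\bibitem[Zim04]{Zi04}
B.~Zimmermann, \emph{On the classification of finite groups acting on homology 3-spheres}, Pacific J. Math. 217 (2004), 387--395.

\bibitem[Zim15]{Zi15}
B.~Zimmermann, \emph{About three conjectures on finite group actions on 3-manifolds}, Sib. \`Elektron. Mat. Izv. 12 (2015), 955--959.

\end{thebibliography}

\end{document}
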